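\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.5cm]{geometry}

\title{Exact transport asymptotics in random polymer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Uu}{{\cal U}}
\newcommand{\Ll}{{\cal L}}
\newcommand{\Pp}{{\cal P}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Rr}{{\cal R}}
\newcommand{\Yy}{{\cal Y}}
\newcommand{\im}{\Im m\,}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill $\Box$\par\vspace{.2cm}}

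\begin{document}
\maketitle

\begin{abstract}
Random polymer models are random Jacobi matrices whose localization length
can diverge at isolated critical energies. For the random dimer model it is
shown that the $q$th moment of the position operator, divided by $t^{q-1/2}$,
converges almost surely to a positive deterministic constant for every
$q>1/2$. No average over time or disorder is taken. For $q=2$ this is the law
predicted by Dunlap, Wu and Phillips, of which only the exponent of the
time-averaged moments was known. The constant is expressed in terms of a
one-dimensional diffusion. The result extends to other polymer models and to
critical energies of any order, without non-resonance conditions. Near a
critical energy, an optimal tail bound holds uniformly in time, so that the
moments of order below the threshold stay bounded.
\end{abstract}

\section{Introduction}

In the random dimer model, a potential with values $\pm\lambda$ is assigned
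independently to pairs of adjacent sites of $\ZZ$. Dunlap, Wu and Phillips
\cite{DWP} noticed that for $0<\lambda<1$ the chain is transparent at the
energies $\pm\lambda$. They predicted that the mean square displacement in a
typical sample behaves like $Ct^{3/2}$. De Bi\`evre and Germinet \cite{BG}
proved that the spectrum is nevertheless pure point and that there is dynamical
localization away from finitely many energies; see \cite{DSS,Ran} for more
general models. They also pointed out the interest of a lower bound on
transport valid at all times.

Jitomirskaya, Schulz-Baldes and Stolz \cite{JSS} introduced the class of random
polymer models. Under a non-resonance condition, they proved that the $q$th
moment of the position, averaged over times of order $T$, is almost surely at
least $T^{q-1/2-o(1)}$. Jitomirskaya and Schulz-Baldes \cite{JS} obtained the
matching upper bound on the exponent of the time- and disorder-averaged moments
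at generic critical energies. These results leave a factor $T^{o(1)}$
undetermined and concern time averages. The same is true of the recent
transport results for polymer models in \cite{HN}, and the work on related
models \cite{LWZ,NX} also deals with growth rates of time averages. Krapivsky
and Luck \cite{KL} made finer predictions on heuristic and numerical grounds:
the averaged density has a scaling limit on the ballistic scale, it has a tail
$|n|^{-3/2}$, and the moments of order $q<1/2$ saturate.

Here the law itself is proved. For the dimer model with $0<\lambda<1$ and
dimer probabilities $p_\pm$, almost surely and for all $q>\frac12$,
\begin{equation}
\label{eq-main}
\lim_{t\to\infty}\;
\frac{\langle 0|e^{\imath Ht}|X|^qe^{-\imath Ht}|0\rangle}{t^{\,q-1/2}}
\;=\;
\frac{K_{q,1}}{\pi\lambda\sqrt{2p_+p_-}}\,
\Bigl(2\sqrt{1-\lambda^2}\Bigr)^{q-1/2}\;,
\end{equation}
where $K_{q,1}\in(0,\infty)$ depends only on $q$ and is given in
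(\ref{eq-K}). A corresponding formula holds for general polymer models, with
the exponent $q-\frac1{2r}$ if the Lyapunov exponent has a zero of order $2r$.
The scaling limit of the wave packet exists almost surely. In an energy window
around the critical energy, the probability of being at distance $N$ or more
has a supremum over time with mean $\Oo(N^{-1/2r})$.

The reason for almost sure convergence is as follows. At time $t$, the part of
the wave packet at distance of order $t$ comes from an energy window of width
$t^{-1/2}$. At each such energy the transfer matrix over $t$ sites remains
random in the limit. However, two energies whose distance is much larger than
$1/t$ see essentially independent noise. The wave packet therefore consists of
about $\sqrt t$ independent contributions and obeys a law of large numbers.

Diffusion limits for reflection coefficients, their derivation by means of
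correctors, and statistical stability through frequency decorrelation are
familiar from weak disorder theory and from waves in layered media
\cite{Ber,AKP,FGPS}; see \cite{KVV} for discrete transfer matrices. The proof
uses a quantitative form of these ideas which is uniform at the anomalies
studied in \cite{Sch}. The time average is then removed by a Tauberian
argument. Non-critical energies are treated through the growth of transfer
matrices at complex energies, as in \cite{DT,JS}. The growth itself is
obtained from iterated barycenters in hyperbolic space, a device taken from
\cite{Stu,MN}, and does not require a positive Lyapunov exponent.

\section{Model and main results}
\label{sec-res}

The two polymers have lengths $L_\pm$, hopping terms $\hat t_\pm(l)>0$ and
potential values $\hat V_\pm(l)\in\RR$, $0\le l<L_\pm$. Let
$(\omega_k)_{k\in\ZZ}$ be independent signs with probabilities
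$p_\pm\in(0,1)$, and write $\langle c_\pm\rangle=p_+c_++p_-c_-$. Set $n_0=0$,
$n_{k+1}=n_k+L_{\omega_k}$, $t(n_k+l)=\hat t_{\omega_k}(l)$ and
$V(n_k+l)=\hat V_{\omega_k}(l)$. The Hamiltonian on $\ell^2(\ZZ)$ is
$$
(Hf)(n)\;=\;-t(n+1)f(n+1)+V(n)f(n)-t(n)f(n-1)\;.
$$
In \cite{JSS} the origin is also placed at random inside a polymer. This only
shifts $X$ and the initial state by a bounded amount. For a formal solution of
$Hf=zf$, put
$$
y(n)=\begin{pmatrix}t(n)f(n)\\ f(n-1)\end{pmatrix},
\qquad\mbox{so that}\qquad
y(n+1)=\frac1{t(n)}\begin{pmatrix}V(n)-z&-t(n)^2\\1&0\end{pmatrix}y(n)\;.
$$
Let $T^z_\pm\in{\rm SL}(2,\CC)$ be the transfer matrices across the two
polymers, and let $T^z(k,m)$ map $y(n_m)$ to $y(n_k)$. The Lyapunov exponent is
$\gamma(E)=\lim_k(k\langle L_\pm\rangle)^{-1}\EE\log\|T^E(k,0)\|$. The
degenerate case where $T^E_+$ and $T^E_-$ commute for all $E$ is excluded
throughout. They then commute at only finitely many energies.

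\begin{defini}
Let $E\in\RR$ be such that $T^E_+$ and $T^E_-$ commute. Following {\rm
\cite{JSS}}, $E$ is critical if each of them is elliptic or equal to $\pm\one$.
It is parabolic if $|{\rm Tr}\,T^E_+|=|{\rm Tr}\,T^E_-|=2$ and $E$ is not
critical.
\end{defini}

Several quantities are attached to a critical energy $E_c$. By
Lemma~\ref{lem-mom} below, there are an integer $r\geq1$, called here the order
of $E_c$, and a constant $D>0$ with
\begin{equation}
\label{eq-gamma}
\gamma(E_c+\epsilon)\;=\;D\,\epsilon^{2r}\,(1+o(1))\;.
\end{equation}
Let $S^E_\pm$ be the real symmetric matrix for which $y^*S^E_\pm y$ is the sum
of $|f(n)|^2$ over one polymer, when the solution $f$ enters it with the vector
$y$. If one of $T^{E_c}_\pm$ is elliptic, there is a unique real matrix $Q_0>0$
with $\det Q_0=1$ and $(T^{E_c}_\pm)^*Q_0T^{E_c}_\pm=Q_0$. Otherwise both are
$\pm\one$. Then $L_\pm\geq2$ and $S^{E_c}_\pm>0$, and $Q_0$ denotes the
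positive multiple of $\langle S^{E_c}_\pm\rangle$ with determinant $1$. Put
$e_0=2^{-1/2}(1,-\imath)^t$ and $e_c=Q_0^{-1/2}e_0$, and let $w$ be the
solution at $E_c$ with $y(0)=e_c$. The velocity, and the weight of a finitely
supported state $\psi$, are
$$
v\;=\;\frac{\langle L_\pm\rangle}{e_c^*\langle S^{E_c}_\pm\rangle e_c}\;,
\qquad
W\;=\;|\langle w|\psi\rangle|^2+|\langle\overline w|\psi\rangle|^2\;.
$$
The weight depends on finitely many $\omega_k$. It is positive for
$\psi=|n\rangle$, because $w$ and $\overline w$ are independent solutions.

The remaining ingredient does not depend on the model. For $\kappa>0$, let
$u(x)$ be the stationary diffusion on $[1,\infty)$ with generator
\begin{equation}
\label{eq-gen}
\kappa\,\partial_u(u^2-1)\partial_u-(u^2-1)\partial_u\;.
\end{equation}
Thus $u(0)-1$ is exponentially distributed with mean $\kappa$. With an
independent copy $\tilde u$ of $u(0)$, set
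$$
h(\kappa,x)\;=\;\EE\left[\frac{2\tilde u}{\tilde u+u(0)}\,
\exp\Bigl(-\int_0^xu(x')\,dx'\Bigr)\right]\;,
\qquad
\Hh_r(x)\;=\;\int_\RR h(\epsilon^{2r},x)\,d\epsilon\;,
$$
\begin{equation}
\label{eq-K}
K_{q,r}\;=\;\frac q{\Gamma(q+1-\frac1{2r})}\int_0^\infty x^{q-1}\,\Hh_r(x)\,dx\;.
\end{equation}
It will be seen that $0<K_{q,r}<\infty$ for $q>\frac1{2r}$. For a finitely
supported $\psi$ and an energy cutoff $\chi$, write
$$
\phi_t=e^{-\imath Ht}\chi(H)\psi\;,\qquad
M_q(t)=\sum_{n\in\ZZ}|n|^q\,|\phi_t(n)|^2\;.
$$

\begin{theo}
\label{theo-main}
Let $\chi:\RR\to[0,1]$ be smooth, with a compact support containing at least
one critical and no parabolic energy. Let $r$ be the largest order of the
critical energies in the support and $\alpha=\frac1{2r}$. Then almost surely,
for all $q>\alpha$,
\begin{equation}
\label{eq-limit}
\lim_{t\to\infty}\frac{M_q(t)}{t^{\,q-\alpha}}\;=\;C_q\;:=\;
\frac{K_{q,r}}{2\pi}\sum_{E_c\ {\rm of\ order}\ r}
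\chi(E_c)^2\;\frac{W\,v^q}{(2vD)^\alpha}\;,
\end{equation}
where $W,v,D$ belong to $E_c$. The limit also holds in $L^1(\PP)$. Almost
surely the measures $\nu_t=t^\alpha\sum_n|\phi_t(n)|^2\delta_{|n|/t}$ converge
vaguely on $(0,\infty)$ to a measure $\nu$ with bounded support and moments
$C_q$. If $\nu\neq0$, then $M_\alpha(t)\to\infty$.
\end{theo}

If the model has no parabolic energy, one can take $\chi(H)=\one$. The lower
bound needs no such hypothesis.

\begin{coro}
\label{coro-lower}
Let $r$ be the largest order of all critical energies. Almost surely, for all
$q>\alpha=\frac1{2r}$,
$$
\liminf_{t\to\infty}\;t^{\alpha-q}\,
\langle\psi|e^{\imath Ht}|X|^qe^{-\imath Ht}|\psi\rangle\;\geq\;C_q\;,
$$
where $C_q$ is computed with $\chi(E_c)=1$.
\end{coro}

The second theorem covers the moments below the threshold.

\begin{theo}
\label{theo-tail}
Let $E_c$ be critical of order $r$ and $\alpha=\frac1{2r}$. If the Borel
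function $\chi:\RR\to[0,1]$ is supported in a sufficiently small neighborhood
of $E_c$, then
\begin{equation}
\label{eq-tail}
\EE\;\sup_{t\in\RR}\sum_{|n|\geq N}|\phi_t(n)|^2\;\leq\;C\,N^{-\alpha}\;,
\qquad N\geq1\;.
\end{equation}
Hence $\EE\sup_tM_q(t)<\infty$ for $0<q<\alpha$. For smooth $\chi$, also
$\EE\,M_\alpha(t)\leq C\log(2+|t|)$.
\end{theo}

By Theorem~\ref{theo-main}, (\ref{eq-tail}) is optimal up to the constant.

\vspace{.2cm}

\noindent{\bf Example} The dimer model has $L_\pm=2$, $\hat t_\pm=(1,1)$ and
$\hat V_\pm=\pm(\lambda,\lambda)$. Its transfer matrices commute only at
$E=\pm\lambda$. For $0<\lambda<1$ both energies are critical, so there is no
parabolic energy. It is checked in Section~\ref{sec-normal} that at
$E_c=\pm\lambda$ and for $\psi=|n\rangle$,
\begin{equation}
\label{eq-dimer}
r=1\;,\qquad v=2\sqrt{1-\lambda^2}\;,\qquad W=\frac2v\;,\qquad
D=\frac{p_\pm}{p_\mp}\,\frac{\lambda^2}{v^2}\;.
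\end{equation}
This gives (\ref{eq-main}), including the anomaly $\lambda=1/\sqrt2$ left out
in \cite{JS}. For $\lambda\neq1/\sqrt2$ it is proved in \cite{BG} that all
moments are almost surely bounded if $\chi$ is the indicator function of a
compact interval not containing $\pm\lambda$. For these $\lambda$, therefore,
the $q$th moment of $e^{-\imath Ht}|0\rangle$ is almost surely bounded if and
only if $q<\frac12$.

\begin{rem}
{\rm By (\ref{eq-main}), $\lambda v^{1/2-q}C_q$ is independent of $\lambda$.
The amplitudes measured in \cite{KL} at $\lambda=0.6$ and $0.8$ give the values
$1.99$ and $2.04$ for $q=1$, and $1.25$ and $1.22$ for $q=2$.}
\end{rem}

\begin{rem}
{\rm Two questions are not settled here. One is the exact rate of divergence
at $q=\alpha$. The other is the contribution of parabolic energies, such as
those of the dimer model with $\lambda=1$, for which \cite{KL} predicts a
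different scaling.}
\end{rem}

\section{Basic formulas near a critical energy}

Until Section~\ref{sec-self}, with the exception of Section~\ref{sec-noncrit},
a critical energy $E_c$ is fixed and $E=E_c+\epsilon$, $z=E+\imath\eta$, with
$|\epsilon|$ and $|\eta|$ sufficiently small. Positive constants $c,C$ are
deterministic and may depend on the model, $\psi$ and $\chi$. The symbol
$\asymp$ means equality up to such factors.

\subsection{A normal form with centered noise}
\label{sec-normal}

Set
$$
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\Sigma(\beta)=\begin{pmatrix}0&\overline\beta\\ \beta&0\end{pmatrix},\qquad
\Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$

\begin{lemma}
\label{lem-normal}
There are an integer $r\geq1$, a constant $D>0$ and an analytic family of real
matrices $Q_\epsilon>0$ of determinant $1$, extending $Q_0$, with the following
property. Put $N_\epsilon=(e_0,\overline{e_0})^{-1}Q_\epsilon^{1/2}$ and
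$$
s=2\langle L_\pm\rangle D\epsilon^{2r}\;,\qquad
a=2\langle L_\pm\rangle\eta/v\;,\qquad g=s+|\eta|\;.
$$
Then
$N_\epsilon T^z_\pm N_\epsilon^{-1}
=e^{\imath\theta_\pm Z}(\one+\Sigma(\beta_\pm)+\Xi_\pm)$,
where $\theta_\pm(\epsilon)$ is real and analytic,
$\langle\theta'_\pm(0)\rangle>0$, $\Xi_\pm=\Oo(g)$, and
$$
\langle\beta_\pm\rangle=0\;,\qquad
\langle|\beta_\pm|^2\rangle=s+\Oo(s|\epsilon|)\;,\qquad
{\rm diag}\,\langle\Xi_\pm\rangle=\tfrac12(s-aZ)+\Oo(g|\epsilon|+g^{3/2})\;.
$$
The same holds for $(T^z_\pm)^{-1}$, with the same $s$ and $a$, and with
$\tilde N_\epsilon=(\overline{e_0},e_0)^{-1}\tilde Q_\epsilon^{1/2}$ where
$\tilde Q_0=Q_0$.
\end{lemma}

\pf One has $(T^E_\pm)^{-1}\partial_ET^E_\pm=\Omega S^E_\pm$. This is immediate
for a single site and extends to products because $A^{-1}\Omega=\Omega A^*$ on
${\rm SL}(2,\RR)$. Consider the map
${\cal T}_\epsilon Q=\langle(T^E_\pm)^*QT^E_\pm\rangle$ on real symmetric
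matrices. Conjugation by $Q_0^{1/2}$ turns $T^{E_c}_\pm$ into rotations by
angles $\theta_\pm(0)$. Hence ${\cal T}_0$ has the eigenvalues $1$,
$\langle e^{2\imath\theta_\pm(0)}\rangle$ and its complex conjugate. If one of
$T^{E_c}_\pm$ is elliptic, the eigenvalue $1$ is simple, with eigenvector
$Q_0$. Otherwise ${\cal T}_0$ is the identity and
$({\cal T}_\epsilon-1)/\epsilon$ is analytic. At $\epsilon=0$, after the same
conjugation, it is a positive multiple of $Q\mapsto[Q,\Omega]$. So it has the
simple eigenvalue $0$, with eigenvector $Q_0$. In both cases analytic
perturbation theory gives $Q_\epsilon$ with
${\cal T}_\epsilon Q_\epsilon=\tau_\epsilon Q_\epsilon$.

The matrix $N_\epsilon T^E_\pm N_\epsilon^{-1}$ lies in ${\rm SU}(1,1)$. It
thus equals $e^{\imath\theta_\pm Z}B_\pm$ with
$B_\pm=(1+|b_\pm|^2)^{1/2}+\Sigma(b_\pm)$, where $\theta_\pm,b_\pm$ are
analytic and $b_\pm(0)=0$. The eigenvalue equation reads
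$\langle B_\pm^2\rangle=\tau_\epsilon\one$. This means that
$\beta_\pm=b_\pm(1+|b_\pm|^2)^{1/2}$ is centered and that
$\tau_\epsilon=1+2\langle|b_\pm|^2\rangle$. As $T^E_\pm$ do not commute
identically, $\langle|b_\pm|^2\rangle$ does not vanish identically. Its leading
Taylor term defines $s$, and thereby $r$ and $D$.

The diagonal of $N_0\Omega S^{E_c}_\pm N_0^{-1}$ is $\imath d_\pm Z$, with
$d_\pm=e_c^*S^{E_c}_\pm e_c$ and
$\langle d_\pm\rangle=\langle L_\pm\rangle/v$. The claims on $\Xi_\pm$ now
follow from $T^z_\pm=T^E_\pm(\one+\imath\eta\Omega S^E_\pm+\Oo(\eta^2))$. In
the logarithmic derivative of $N_\epsilon T^E_\pm N_\epsilon^{-1}$ at $0$, the
variation of $N_\epsilon$ contributes a term of the form
$e^{-\imath\theta Z}Ye^{\imath\theta Z}-Y$, which has zero diagonal. Therefore
$\theta_\pm'(0)=d_\pm$.

The construction also applies to the inverse matrices. Inversion changes the
sign of $d_\pm$, and exchanging $e_0$ with $\overline{e_0}$ restores it. The
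eigenvalue $\tau_\epsilon=\lim_k(\EE\|T^E(k,0)\|^2)^{1/k}$ is unchanged,
because $\|A^{-1}\|=\|A\|$ on ${\rm SL}(2,\CC)$. \eop

By the last part of the lemma, every statement below about the right half-line
has a mirror image on the left. Mirror objects carry a tilde. For integers with
$1\leq|m_1|+|m_2|\leq2$,
\begin{equation}
\label{eq-den}
\bigl|1-\langle e^{2\imath(m_1\theta_\pm(\epsilon)+m_2\theta_\pm(\epsilon'))}
\rangle\bigr|\;\geq\;c\,|m_1\epsilon+m_2\epsilon'|-C(\epsilon^2+\epsilon'^2)\;.
\end{equation}
This is clear if the left side is nonzero at $\epsilon=\epsilon'=0$. Otherwise
both exponentials equal $1$ there, and one expands to first order.

For the dimer model at $E_c=\lambda$ one has $T_+=-\one$ and $S_+=\one$. On a
$-$ dimer, $w$ is a plane wave whose wave number has cosine $-\lambda$. On a $+$
dimer, $w(n+1)=-w(n-1)$. The normalization $2\,\im(\overline{w(-1)}w(0))=1$ thus
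gives $|w(n)|^{-2}=2\sqrt{1-\lambda^2}$ at all sites, whence $v$ and $W$. Next,
$N_0\Omega N_0^{-1}=\imath d_+Z+\Sigma(b_+'(0))$ has determinant $1$ and
$d_+=2/v$, so $|b_+'(0)|^2=4\lambda^2/v^2$. Centering gives
$\langle|\beta_\pm|^2\rangle=|\beta_+|^2p_+/p_-$. This proves
(\ref{eq-dimer}), the case $E_c=-\lambda$ being symmetric.

\subsection{Currents and Weyl solutions}

The current $J(y)=2\,\im(y_1\overline{y_2})$ of a solution satisfies, at any
complex energy,
\begin{equation}
\label{eq-current}
J(y(n))-J(y(n+1))\;=\;2\eta\,|f(n)|^2\;.
\end{equation}
In the coordinates $\Phi=N_\epsilon y$ it equals $\Phi^*Z\Phi$. Let $\eta>0$,
let $f$ be the solution which is square summable at $+\infty$, and put
$\Phi_k=N_\epsilon y(n_k)$. Then
\begin{equation}
\label{eq-Jk}
J_k\;:=\;\Phi_k^*Z\Phi_k\;=\;2\eta\sum_{n\geq n_k}|f(n)|^2\;\asymp\;
\eta\sum_{l\geq k}\|\Phi_l\|^2\;.
\end{equation}
One may therefore normalize $\Phi_0=(1,\rho)^t$ with $|\rho|<1$. The direction
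of $\Phi_k$ depends only on $(\omega_l)_{l\geq k}$, and
$u_k=\|\Phi_k\|^2/J_k\geq1$ is a stationary sequence. From (\ref{eq-Jk}) one
obtains, for all $m\geq1$ and $k\geq0$,
\begin{equation}
\label{eq-det}
u_0\;\leq\;\frac C{\eta m}\,\max_{0\leq l<m}\|T^z(l,0)\|^2\;,\qquad
J_k\;\leq\;Ce^{-c\eta k}J_0\;.
\end{equation}
The first bound uses $\|\Phi_0\|\leq C\|T^z(l,0)\|\,\|\Phi_l\|$. The second
holds because $\|\Phi_k\|^2\geq J_k\geq c\eta\sum_{l\geq k}\|\Phi_l\|^2$.

\subsection{The Green function}
\label{sec-green}

Let $\Pi_k$ be the projection on the sites outside $[n_{-k},n_k)$. Fix a
deterministic $k_0$ with $\Pi_{k_0}\psi=0$. Put $G^z=(H-z)^{-1}$ and, for
$k\geq k_0$,
$$
P(k,z)\;=\;2\eta\,\|\Pi_kG^z\psi\|^2\;=\;P^>(k,z)+P^<(k,z)\;,
$$
where the two terms come from the right and the left half-line. On each side of
the support of $\psi$, the vector $G^z\psi$ agrees with a Weyl solution. At the
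origin these two solutions have coordinates $A(1,\rho)^t$ and $A'(\rho',1)^t$,
where $|\rho'|<1$ and $\rho'=\tilde\rho+\Oo(\epsilon)$. Their difference
$\zeta=\zeta(z)\in\CC^2$ is given by variation of constants. It depends
smoothly on $(\epsilon,\eta)$ and involves finitely many $\omega_l$. By Green's
formula, its Wronskian with any solution $f$ is $\sum_nf(n)\psi(n)$. Taking
$f=w$ and $f=\overline w$ shows that $\|\zeta(E_c)\|^2=W$. Solving for $A$
gives
\begin{equation}
\label{eq-P}
A=\frac{\zeta_1-\rho'\zeta_2}{1-\rho\rho'}\;,\qquad P^>(k,z)=|A|^2J_k\;,\qquad
|1-\rho\rho'|\geq1-|\rho|\geq\frac1{2u_0}\;.
\end{equation}
By the recursion, $\langle\psi|G^z|\psi\rangle$ is an affine function of
$A(1,\rho)^t$ with bounded coefficients, which involve only the polymers in
$[n_{-k_0},n_{k_0})$. Let $\mu$ be the spectral measure of $\psi$. It follows
that
\begin{equation}
\label{eq-mu}
\mu([E-2\eta,E+2\eta])\;\leq\;5\eta\,\im\langle\psi|G^z|\psi\rangle\;\leq\;
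C\eta\,u_0\;.
\end{equation}
At $\epsilon=0$, the transfer matrices over $1/\eta$ polymers are bounded for
every configuration, so that $u_0\leq C$ by (\ref{eq-det}). Thus, for all
$\eta>0$,
\begin{equation}
\label{eq-muc}
\im\langle\psi|G^{E_c+\imath\eta}|\psi\rangle\leq C\;,\qquad
\mu([E_c-\eta,E_c+\eta])\leq C\eta\;.
\end{equation}

\section{Diffusion approximation}

Let $\Theta_k=\sum_{0\leq l<k}\theta_{\omega_l}$ and
$U_k=e^{-\imath\Theta_kZ}N_\epsilon T^z(k,0)N_\epsilon^{-1}$. Then
$$
U_{k+1}=(\one+\xi_k)U_k\;,\qquad
\xi_k=\Sigma(e^{2\imath\Theta_k}\beta_{\omega_k})
+e^{-\imath\Theta_kZ}\,\Xi_{\omega_k}e^{\imath\Theta_kZ}\;.
$$
So $(U_k,\Theta_k)$ is a Markov chain, whose transition operator is denoted by
$\Pp$. It will be compared with the solution of
\begin{equation}
\label{eq-sde}
d\Uu_x=\bigl(\sqrt s\,\Sigma(dB_x)+\tfrac12(s-aZ)\,dx\bigr)\,\Uu_x\;,\qquad
\Uu_0=\one\;,
\end{equation}
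where $B$ is a complex Brownian motion with $\EE|B_x|^2=x$. Let $\Ll$ be its
generator. The term $\frac s2dx$ disappears in the Stratonovich form. Hence
$\det\Uu_x=1$, and the backward flow solves the same equation with $-a$ in
place of $a$. For $\Phi=\Uu_xy$, It\^o's formula shows that $\Ll$ acts on
functions of $R=\|\Phi\|^2$ and $J=\Phi^*Z\Phi$ as
\begin{equation}
\label{eq-RJ}
s\,\partial_R(R^2-J^2)\partial_R-aJ\,\partial_R-aR\,\partial_J\;.
\end{equation}

\subsection{Averaging over the phases}

One energy, or two energies $\epsilon,\epsilon'$ with the same $\eta$, are
treated together. In the second case $U,\Theta,\theta,\xi$ stand for pairs,
$g$ is the larger of its two values, and $\Uu$ is a pair of {\sl independent}
solutions of (\ref{eq-sde}), with generator $\Ll$. Put
$$
\Delta=\min_{1\leq|m|_1\leq2}|1-\langle e^{2\imath m\cdot\theta_\pm}\rangle|\;,
\qquad
\vartheta=\sqrt{g/\Delta}+|\epsilon|+|\epsilon'|\;,
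$$
with $m\in\ZZ$ or $\ZZ^2$; for one energy, $\epsilon'$ is omitted. For a real
$C^4$ function $F$, let $[F](U)$ be the supremum over $\|\xi\|\leq\frac12$ of
the norms of the derivatives of order $1$ to $4$ of
$\xi\mapsto F((\one+\xi)U)$.

\begin{lemma}
\label{lem-av}
One has $|\Pp F-F|\leq Cg[F]$. If $0<g\leq\Delta$, there is a second order
differential operator $\Cc$ in $\xi$, with $\Theta$-dependent coefficients of
size $\Oo(g/\Delta)$, such that
$$
|(\Pp-1)(F+\Cc F)-\Ll F|\;\leq\;C\,g\,\vartheta\,[F]\;.
$$
\end{lemma}

\pf One has $\xi=\Oo(\sqrt g)$ and, by centering, $\langle\xi\rangle=\Oo(g)$.
Taylor's formula gives
$$
\Pp F-F\;=\;\sum_{|m|_1\leq2}e^{2\imath m\cdot\Theta}\Ll_mF+\Oo(g^{3/2}[F])\;,
$$
where the $\Ll_m$ are second order operators with constant coefficients of size
$\Oo(g)$. The operator $\Ll_0$ is obtained by averaging over independent
uniform phases. This average keeps the diagonal of $\langle\Xi_\pm\rangle$ and
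the variances $\langle|\beta_\pm|^2\rangle$, and it removes all other second
moments, including those linking the two energies. By Lemma~\ref{lem-normal},
$\Ll_0F=\Ll F+\Oo(g\vartheta[F])$. With
$c_m=\langle e^{2\imath m\cdot\theta_\pm}\rangle$, define
$$
\Cc F=\sum_{m\neq0}\frac{e^{2\imath m\cdot\Theta}}{1-c_m}\,\Ll_mF\;.
$$
Since $\langle|e^{2\imath m\cdot\theta_\pm}-1|^2\rangle\leq2|1-c_m|$, every
real component $\xi^j$ of $\xi$ satisfies
$\langle e^{2\imath m\cdot\theta_\pm}\xi^j\rangle=\Oo(\sqrt{g|1-c_m|}+g)$.
Expanding $\Ll_mF$ to first order therefore yields
$$
(\Pp-1)(e^{2\imath m\cdot\Theta}\Ll_mF)
=(c_m-1)\,e^{2\imath m\cdot\Theta}\Ll_mF
+\Oo\bigl(g(\sqrt{g|1-c_m|}+g)[F]\bigr)\;.
$$
Divide by $1-c_m$ and sum over $m\neq0$. \eop

\subsection{Moments of the transfer matrices}

\begin{lemma}
\label{lem-mom}
For $p\geq1$ and $\eta$ of either sign,
\begin{equation}
\label{eq-pos}
\EE\max_{k\leq n}\|U_k\|^p\;\leq\;C_p\,e^{C_pgn}\;.
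\end{equation}
There is $c_0>0$ such that, for $|\eta|\leq c_0s$ and all unit vectors
$y\in\CC^2$,
\begin{equation}
\label{eq-neg}
\EE\,\|U_ky\|^{-1}\;\leq\;C\,e^{-csk}\;.
\end{equation}
Both bounds also hold for $\Uu$. Moreover, {\rm (\ref{eq-gamma})} holds.
\end{lemma}

\pf Let $F$ be the $2p$th power of the Hilbert--Schmidt norm. By
Lemma~\ref{lem-av}, $e^{-C_pgk}F(U_k)$ is a supermartingale, and the maximal
inequality gives (\ref{eq-pos}). For the other claims let $\epsilon\neq0$. Then
$g\leq C\epsilon^2$, and $\Delta\geq c|\epsilon|$ by (\ref{eq-den}), so that
$\vartheta\leq C|\epsilon|^{1/2}$. For $F=\|Uy\|^{-1}$ one has $[F]\leq CF$,
and $\Ll F\leq(\frac{|a|}2-\frac s4)F$ by (\ref{eq-RJ}). Hence
$F'=F+\Cc F$ lies between $F/2$ and $2F$ and satisfies $\Pp F'\leq(1-cs)F'$.
This is (\ref{eq-neg}). For $\Uu$, use the same functions with $\Ll$ in place
of $\Pp-1$. Finally take $\eta=0$, $y^*Zy=0$ and $F=\log\|Uy\|$. Then
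$[F]\leq C$ and $\Ll F(U_k)=s/2$, so that
$\EE F(U_k)=k\frac s2(1+\Oo(|\epsilon|^{1/2}))+\Oo(1)$ uniformly in $y$. The
average of $\log\|U_ky\|$ over these $y$ is $\log\|U_k\|+\Oo(1)$, and
(\ref{eq-gamma}) follows. \eop

\subsection{Comparison with the limit process}

\begin{proposi}
\label{prop-comp}
Let $0<g\leq\Delta$ and $0\leq k\leq n$. Suppose that $F(A,B)$ and its
derivatives up to order $4$ are bounded by $(1+\|A\|+\|B\|)^p$. Then
$$
|\EE F(U_k,U_n)-\EE F(\Uu_k,\Uu_n)|\;\leq\;C_p\,\vartheta\,e^{C_pgn}\;.
$$
\end{proposi}

\pf For $x\leq k$ put $F_x(U)=\EE F(\Uu_{k-x}U,\Uu_{n-x}U)$. For $x\geq k$ put
$F_x(U)=\EE F(A,\Uu_{n-x}U)$, where $A$ is frozen at the value $U_k$. The two
definitions agree at $x=k$, $U=U_k$. On each range, $\partial_xF_x=-\Ll F_x$.
As the flow is linear in $U$, (\ref{eq-pos}) gives
$\EE\sup_{l\leq x\leq l+1}[F_x](U_l)\leq Ce^{Cgn}$. Up to this factor,
$$
F_{l+1}-F_l=-\Ll F_{l+1}+\Oo(g^2)\;,\qquad \Cc(F_{l+1}-F_l)=\Oo(g^2/\Delta)\;.
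$$
By Lemma~\ref{lem-av}, the expectation of $(F_l+\Cc F_l)(U_l,\Theta_l)$ thus
changes by $\Oo(g\vartheta e^{Cgn})$ in each step. Sum over $l$. The correctors
at $l=0,k,n$ contribute $\Oo(e^{Cgn}g/\Delta)$. \eop

\section{Decay of the Weyl solutions}

From now on $\eta>0$.

\subsection{Near a critical energy}

Let $\hat\rho_n=-(U_n)_{21}/(U_n)_{22}$. By (\ref{eq-current}), $U_n$ decreases
the form $\Phi^*Z\Phi$. Applied to $(0,1)^t$ and $(1,\hat\rho_n)^t$, this gives
$|(U_n)_{22}|\geq1$ and $|\hat\rho_n|\leq1$.

\begin{lemma}
\label{lem-decay}
For $p\geq1$,
$$
\|u_0\|_{L^p}\leq C_p\,\frac g\eta\;,\qquad
\EE\,\frac{J_k}{J_0}\leq C\,\frac g\eta\,e^{-cgk}\;,\qquad
\|\rho-\hat\rho_n\|_{L^p}\leq C_p\,\frac g\eta\,e^{-c_pgn}\;.
$$
Moreover, $\EE\,P(k,z)\leq C(g/\eta)^3e^{-cgk}$.
\end{lemma}

\pf The first bound follows from (\ref{eq-det}) with $m=\lceil1/g\rceil$ and
from (\ref{eq-pos}). The second is contained in (\ref{eq-det}) if
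$\eta\geq c_0s$. Otherwise, note that the direction of $\Phi_k$ is independent
of $T^z(0,k)$. The mirror image of (\ref{eq-neg}) thus gives
$\EE(\|\Phi_k\|/\|\Phi_0\|)\leq Ce^{-csk}$. Now $J_k/J_0$ is at most $1$ and at
most $u_0\|\Phi_k\|^2/\|\Phi_0\|^2$. Therefore
$$
\EE\,\frac{J_k}{J_0}\;\leq\;\EE\Bigl(\frac{J_k}{J_0}\Bigr)^{1/4}\;\leq\;
\bigl(\EE\,u_0^{1/2}\bigr)^{1/2}
\Bigl(\EE\,\frac{\|\Phi_k\|}{\|\Phi_0\|}\Bigr)^{1/2}\;,
$$
which proves it. The second component of $U_n\Phi_0$ is
$(U_n)_{22}(\rho-\hat\rho_n)$, so
$|\rho-\hat\rho_n|^2\leq\|\Phi_n\|^2\leq u_nJ_n/J_0$. Also
$P^>\leq Cu_0^2J_k/J_0$ by (\ref{eq-P}). The last two bounds follow by the
Cauchy--Schwarz inequality. \eop

\subsection{The limit process}
\label{sec-limit}

Along any solution $\Uu_xy$ one has $dJ=-aR\,dx$. The unit vectors $y$ with
$J\geq0$ at time $x$ thus form a decreasing family of nonempty compact sets. A
vector in their intersection gives a square integrable solution. The solution
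starting from $(0,1)^t$ has $R\geq1$, so the square integrable solution is
unique up to a factor. Define $\Phi_x$, $\rho$, $J_x$, $u_x$ and $\hat\rho_n$
from it as before. Then $J_x=J_0\exp(-a\int_0^xu)$. The bounds (\ref{eq-det})
and Lemma~\ref{lem-decay} hold with the same proofs, sums being replaced by
integrals.

By uniqueness, the direction of $\Phi_x$ is a stationary function of the
increments of $B$ after $x$. Read backwards, $u_x$ is therefore a stationary
Markov process. Its generator is found from (\ref{eq-RJ}) with $-a$ in place of
$a$. It equals $a$ times (\ref{eq-gen}), with $\kappa=s/a$. This
one-dimensional diffusion has an entrance boundary at $1$ and the finite speed
measure $e^{-u/\kappa}du$. Its stationary law is thus unique and reversible.
Hence $u_x$ has the law of the process $u(ax)$ of Section~\ref{sec-res}.

Let $(\tilde\rho,\tilde u)$ be an independent copy of $(\rho,u_0)$ and let
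$\zeta\in\CC^2$ be fixed. Multiplying $B$ by a phase rotates $\rho$ and leaves
$u_x$ unchanged. Average first over the phase of $\rho$ and then over that of
$\tilde\rho$, and use $|\rho|^2=\frac{u_0-1}{u_0+1}$. The result is
\begin{equation}
\label{eq-mean}
\EE\,\frac{|\zeta_1-\tilde\rho\zeta_2|^2}{|1-\rho\tilde\rho|^2}\,J_k
=\EE\,\frac{|\zeta_1|^2+|\tilde\rho\zeta_2|^2}{1-|\rho\tilde\rho|^2}\,J_k
=\EE\,\frac{|\zeta_1|^2(\tilde u+1)+|\zeta_2|^2(\tilde u-1)}{\tilde u+u_0}\,
\frac{J_k}{J_0}\;.
\end{equation}
In the mirror image $\zeta_1$ and $\zeta_2$ are exchanged. The sum of the two
expressions is $\|\zeta\|^2h(s/a,ak)$.

The weight $2\tilde u/(\tilde u+u_0)$ has mean $1$ and is at most $2$. So
Jensen's inequality and Lemma~\ref{lem-decay} give
\begin{equation}
\label{eq-h}
e^{-2(1+\kappa)x}\;\leq\;h(\kappa,x)\;\leq\;
\min\bigl\{1,\,C(1+\kappa)e^{-c(1+\kappa)x}\bigr\}\;.
\end{equation}
Hence $\Hh_r$ is continuous and decreasing, and
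$cx^{-1/2r}e^{-2x}\leq\Hh_r(x)\leq C_\delta x^{-1/2r-\delta}e^{-c_\delta x}$
for $0<\delta\leq1$. In particular, $K_{q,r}$ is finite and positive for
$q>\frac1{2r}$, and it diverges as $q\downarrow\frac1{2r}$.

\subsection{Away from the critical energies}
\label{sec-noncrit}

The Lyapunov exponent can vanish at energies which are neither critical nor
parabolic. This happens in the dimer model with $\lambda=1/\sqrt2$ \cite{BG}.
The next estimate covers such energies as well.

\begin{proposi}
\label{prop-noncrit}
Let $I\subset\RR$ be compact and free of critical and parabolic energies. For
$E\in I$, small $\eta>0$ and $k\geq k_0$,
$$
\EE\,P(k,E+\imath\eta)\;\leq\;C\,\eta^{-4}\exp(-c\,k^{1/5})\;.
$$
\end{proposi}

\pf By compactness it suffices to consider $z$ in a small complex neighborhood
of some $E_0\in I$. The first aim is to show that
\begin{equation}
\label{eq-escape}
\EE\,(\log\|T^z(m,0)\|)^2\;\geq\;c\,m
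\end{equation}
for all large multiples $m$ of some integer $m_0$.

Let $A=T^{E_0}_+$ and $B=T^{E_0}_-$. We look for two words $Y,Y'$ in $A,B$, of
equal length $m_0$, such that $Y^{-1}Y'$ is hyperbolic. Note that
${\rm Tr}(Y^{-1}Y')=2-\det(Y-Y')$. If $A$ is elliptic, it does not commute with
$B$, because $E_0$ is not critical. In a basis where $A$ is a rotation, $[A,B]$
is symmetric and traceless. So $\det[A,B]<0$, and the words $AB,BA$ work. The
same applies if $B$ is elliptic. Suppose that neither is. By the
Cayley--Hamilton theorem, $[A^n,B]=c_n[A,B]$ with $|c_n|\geq n$. If
$\det[A,B]\neq0$, the words $A^nB,BA^n$ therefore work for large $n$. If
$\det[A,B]=0$, then $A$ and $B$ have a common real eigenvector, with
eigenvalues $\lambda_\pm$. If $|\lambda_+|\neq|\lambda_-|$, the words $A,B$
work. If $|\lambda_\pm|=1$, then $E_0$ is critical or parabolic, which is
excluded. There remains the case $|\lambda_+|=|\lambda_-|\neq1$. In a suitable
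basis, $A$ and $B$ are then, up to signs, arbitrarily close to the same
hyperbolic diagonal matrix. So $T^z_\pm$ preserve and expand a common cone, and
(\ref{eq-escape}) is clear.

Now let $Y,Y'$ be found. For $z$ near $E_0$, the spectral radius of $Y^{-1}Y'$
stays above some $e^c>1$. The group ${\rm SL}(2,\CC)$ acts isometrically on the
hyperbolic space ${\rm SL}(2,\CC)/{\rm SU}(2)$, with $d(o,To)=2\log\|T\|$ for
the base point $o$. Since the norm dominates the spectral radius,
$d(Yx,Y'x)\geq2c$ for every point $x$. In a complete simply connected space of
non-positive curvature, a random point $\xi$ with finitely many values has a
barycenter $b$, which satisfies
$$
\EE\,d(x,\xi)^2\;\geq\;d(x,b)^2+\EE\,d(b,\xi)^2\qquad\mbox{for all }x\;,
$$
see \cite[Propositions 4.3 and 4.4]{Stu}. Let $T_1,T_2,\ldots$ be independent
copies of $T^z(m_0,0)$. Put $x_0=o$ and let $x_{j+1}$ be the barycenter of
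$T_1x_j$. As $T_1$ takes both values $Y$ and $Y'$, one has
$\EE\,d(x,T_1x_j)^2\geq d(x,x_{j+1})^2+c'$ for all $x$, with $c'>0$.
Integrating out $T_n,T_{n-1},\ldots$ in turn gives
$\EE\,d(o,T_1\cdots T_no)^2\geq c'n$. This proves (\ref{eq-escape}).

Since $\log\|T^z(m,0)\|\leq Cm$, it follows that
$\|T^z(m,0)\|\geq e^{c\sqrt m}$ with probability at least $c/m$. Divide
$[k_0,k]$ into blocks of length $m\asymp k^{2/5}$. Outside an event of
probability $C\exp(-ck^{1/5})$, some block $[j,l]$ has
$\|T^z(l,j)\|\geq\exp(ck^{1/5})$. Choose a real unit vector $y_0$ such that
$y'=T^z(l,j)y_0$ has norm at least $\|T^z(l,j)\|/\sqrt2$. By
(\ref{eq-current}), $J(y')\leq-c\eta\|y'\|^2$. The vectors $y(n)$ of $G^z\psi$
satisfy $J(y(n_l))\geq0$. For unit vectors $y_1,y_2$ one has
$|J(y_1)-J(y_2)|\leq2|\det(y_1,y_2)|$. Constancy of the Wronskian hence gives
$$
c\eta\,\|y'\|\,\|y(n_l)\|\;\leq\;|\det(y_0,y(n_j))|\;\leq\;C/\eta\;.
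$$
So $P^>(k,z)\leq J(y(n_l))\leq C\eta^{-4}\exp(-ck^{1/5})$. On the exceptional
event use $P\leq C/\eta$. The left half-line is treated in the same way. \eop

\section{Self-averaging over the energy}
\label{sec-self}

Let $E_c$ have order $r$, and put $\alpha=\frac1{2r}$ and
$\Lambda=\log(1/\eta)$. Consider the shells
$I_0=\{|\epsilon|\leq\eta^\alpha\}$ and
$I_j=\{2^{j-1}\eta^\alpha<|\epsilon|\leq2^j\eta^\alpha\}$ for
$1\leq j\leq\Lambda^{2/5}$. Their union is called the window of $E_c$. Define
$$
\Ee(k,\eta)\;=\;\sum_j\Bigl|\int_{I_j}
\bigl(P(k,z)-W\,h(s/a,ak)\bigr)\,d\epsilon\Bigr|\;.
$$

\begin{proposi}
\label{prop-self}
For small $\eta$ and all $k\geq k_0$, one has
$\EE\,\Ee(k,\eta)\leq C\eta^\alpha e^{-\sqrt\Lambda}$.
\end{proposi}

\pf Fix a shell $I$. On $I$, the function $g$ is comparable to its maximum
$\bar g$. Both $\bar g/\eta$ and $|I|/\eta^\alpha$ are at most
$\exp(C\Lambda^{2/5})$. Call a quantity negligible if it is
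$\Oo(\exp(-c\Lambda^{3/5}))$. It is enough to show that the mean over $I$ of
$P-Wh$ is negligible in $L^1(\PP)$. If $\bar gk\geq\Lambda^{3/5}$, this follows
from Lemma~\ref{lem-decay} and (\ref{eq-h}). So let $\bar gk<\Lambda^{3/5}$.

Put $n=\lceil\Lambda^{4/5}/\bar g\rceil$ and $\tau=\exp(-\Lambda^{3/5})$. Let
$\rho_1=\hat\rho_n$ and let $\rho_2$ be its mirror image. For $\zeta\in\CC^2$
define
$$
F_\zeta(\epsilon)\;=\;
\frac{|\zeta_1-\rho_2\zeta_2|^2}{|1-\rho_1\rho_2|^2+\tau}\;\Psi^*Z\Psi\;,
\qquad\Psi=U_k(1,\rho_1)^t\;.
$$
Adding $\tau$ to the denominator $|1-\rho\rho'|^2$ of $P^>$ in (\ref{eq-P})
costs at most $C\tau u_0^4$. Replacing next $\rho,\rho',\zeta(z)$ by
$\rho_1,\rho_2,\zeta(E_c)$ costs at most
$$
C\tau^{-2}\,\|U_k\|^2\,
\bigl(|\rho-\rho_1|+|\tilde\rho-\rho_2|+|\epsilon|+\eta\bigr)\;.
$$
By (\ref{eq-pos}) and Lemma~\ref{lem-decay}, both errors have negligible
expectation. So $P^>$ may be replaced by $F_{\zeta(E_c)}$. The random vector
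$\zeta(E_c)$ takes finitely many values. Summing the errors over these values,
one may assume that $\zeta$ is deterministic.

Let $\bar F(\epsilon)$ be the expectation of $F_\zeta(\epsilon)$ when $U$ and
$\tilde U$ are replaced by independent solutions of (\ref{eq-sde}). By the same
two replacements, $\bar F$ differs negligibly from (\ref{eq-mean}). It remains
to bound the second moment of $\int_I(F_\zeta-\bar F)\,d\epsilon$.

Call $(\epsilon,\epsilon')\in I^2$ resonant if one of $|\epsilon|$,
$|\epsilon'|$, $|\epsilon\pm\epsilon'|$ is less than $\eta^{3\alpha/2}$. The
resonant pairs have measure $\Oo(|I|\eta^{3\alpha/2})$, and
$\EE F_\zeta^2+\bar F^2\leq\eta^{-o(1)}$ by (\ref{eq-pos}). For any other pair,
(\ref{eq-den}) gives $\Delta\geq c\eta^{3\alpha/2}\geq c\eta^{3/4}$, so that
$\vartheta\leq\eta^c$. The product
$$
\bigl(F_\zeta(\epsilon)-\bar F(\epsilon)\bigr)
\bigl(F_\zeta(\epsilon')-\bar F(\epsilon')\bigr)
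$$
is a function of the pairs $U_k$, $U_n$ and $\tilde U_n$. Extend $\hat\rho_n$
from $\{|U_{22}|\geq1\}$ to all matrices by a smooth cutoff. The derivatives of
the product up to order $4$ are then bounded by $C\tau^{-C}$ times a fixed power
of the norms. The two half-lines are independent, so
Proposition~\ref{prop-comp} applies first to $U$ and then to $\tilde U$. For
the limit processes the two factors are independent and centered. The
expectation of the product is therefore at most $\eta^c\exp(C\Lambda^{4/5})$.
Altogether,
$$
\EE\,\Bigl|\int_I(F_\zeta-\bar F)\,d\epsilon\Bigr|^2\;\leq\;C\eta^{c}\,|I|^2\;.
$$
Adding the mirror statement for $P^<$ completes the proof. \eop

\section{Asymptotics of the dynamics}

Let $\chi$, $r$ and $\alpha$ be as in Theorem~\ref{theo-main}. Now $E_c$ runs
over the critical energies in the support of $\chi$. Their orders are written
$r_c\leq r$, and $\Ee$ denotes the sum of their error terms. It still satisfies
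the bound of Proposition~\ref{prop-self}. Let $\Rr(k,\eta)$ be the integral of
$\chi(E)^2P(k,E+\imath\eta)$ over those $E$ with
$k|E-E_c|^{2r_c}\geq\Lambda^2$ for all $E_c$. By Lemma~\ref{lem-decay} and
Proposition~\ref{prop-noncrit},
\begin{equation}
\label{eq-R}
\EE\,\Rr(k,\eta)\;\leq\;C\eta^3\qquad\mbox{for }k\geq\Lambda^6\;.
\end{equation}

\subsection{Time averages}

Set
$$
Y_\chi(k,\eta)=\int_0^\infty2\eta\,e^{-2\eta t}\,\|\Pi_k\phi_t\|^2\,dt\;,\qquad
Y^0_\chi(k,\eta)=\frac1{2\pi}\int_\RR\chi(E)^2P(k,E+\imath\eta)\,dE\;.
$$
By Plancherel's theorem, $Y_\chi=\frac\eta\pi\int\|\Pi_kG^z\chi(H)\psi\|^2dE$.
The triangle inequality and the spectral theorem give
\begin{equation}
\label{eq-cut}
\Bigl|\sqrt{Y_\chi}-\sqrt{Y^0_\chi}\Bigr|^2\;\leq\;\frac\eta\pi
\int\mu(dE')\int_\RR\frac{|\chi(E)-\chi(E')|^2}{|E-E'|^2}\,dE\;\leq\;C\eta\;.
\end{equation}

\begin{lemma}
\label{lem-abel}
Almost surely the following holds for all $x>0$. If $\eta\to0$ and
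$2\eta\langle L_\pm\rangle k\to x$, then
$$
\eta^{-\alpha}\,Y_\chi(k,\eta)\;\to\;\Yy(x)\;:=\;\frac1{2\pi}\sum_{r_c=r}
\chi(E_c)^2\,\frac W{(vD)^\alpha}\,\Hh_r(x/v)\;.
$$
\end{lemma}

\pf First take $x$ rational, $\eta_j=e^{-\sqrt j}$ and
$k_j=\lfloor x/(2\eta_j\langle L_\pm\rangle)\rfloor$. The expectations of
$\eta_j^{-\alpha}(\Ee+\Rr)(k_j,\eta_j)$ are summable, so these variables tend
to $0$ almost surely. The energies outside the windows contribute at most $\Rr$
to $Y^0_\chi$. In the window of $E_c$ one has $\chi=\chi(E_c)+o(1)$,
$s/a=vD\epsilon^{2r_c}/\eta$ and $ak\to x/v$. By (\ref{eq-h}), the integral of
$h(s/a,ak)$ over the window is
$(\eta/vD)^{1/2r_c}(\Hh_{r_c}(x/v)+o(1))$. With (\ref{eq-cut}), this proves
the claim along these sequences. The general case follows because
$Y_\chi/\eta$ decreases in $k$ and in $\eta$, $\eta_{j+1}/\eta_j\to1$, and
$\Yy$ is continuous. \eop

\subsection{A tail bound at fixed time}

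Let $B'\subset\ZZ$ contain all sites at distance at most $k$ from a set $B$,
where $k\geq1$ is an integer. Then every vector $\phi$ satisfies
\begin{equation}
\label{eq-window}
\|1_B\phi\|^2\;\leq\;\frac Ck\int_0^k\|1_{B'}e^{-\imath Ht}\phi\|^2\,dt\;.
\end{equation}
Indeed, put $f(n)=(1-{\rm dist}(n,B)/k)_+$. Then $1_B\leq f\leq1_{B'}$, and
$[H,f]=1_{B'}[H,f]1_{B'}$ has norm $\Oo(1/k)$. The expectation of $f$ at time
$0$ is at most its mean over $[0,k]$ plus its total variation there.

\begin{lemma}
\label{lem-tight}
For every $\delta>0$ there is an integrable random variable $C_\omega$ with
$$
\sup_{0\leq t\leq T}\|\Pi_k\phi_t\|^2\;\leq\;C_\omega\,k^{-\alpha}(T/k)^\delta\;,
\qquad1\leq k\leq T\;.
$$
\end{lemma}

\pf Put $\eta=1/T$. The bound is trivial for bounded $T$ and for
$k\leq C\Lambda^6$. By monotonicity it suffices to prove it with $\Pi_{2k}$ on
the left, for powers of two with $T$ large and $\Lambda^6\leq k\leq T$. The sum
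over all such pairs,
$$
{\cal Z}\;=\;\sum_{k,T}\bigl(T^2\,\Rr(k,\eta)
+T^\alpha e^{\sqrt\Lambda/2}\,\Ee(k,\eta)\bigr)\;,
$$
is integrable by (\ref{eq-R}) and Proposition~\ref{prop-self}.

Let $\epsilon_1=k^{-\alpha}(T/k)^\delta$ and let $d(E)$ be the distance from
$E$ to the set of the $E_c$. Put
$\chi_1(E)=\chi(E)\min\{1,(d(E)/\epsilon_1-1)_+\}$. By (\ref{eq-muc}),
$\|(\chi-\chi_1)(H)\psi\|^2\leq C\epsilon_1$. For $\chi_1$, the inner integral
in (\ref{eq-cut}) is at most
$C+C\sum_{E_c}\epsilon_1/((E'-E_c)^2+\epsilon_1^2)$. By (\ref{eq-muc}) again,
(\ref{eq-cut}) holds for $\chi_1$ uniformly in $\epsilon_1$. Now
(\ref{eq-window}) gives
$$
\sup_{0\leq t\leq T}\|\Pi_{2k}\phi_t\|^2\;\leq\;
C\epsilon_1+C\,\frac Tk\,\bigl(Y^0_{\chi_1}(k,\eta)+\eta\bigr)\;.
$$
It is thus enough to show that
$Y^0_{\chi_1}\leq C(1+{\cal Z})k^{-\alpha}k/T$.

On the support of $\chi_1$ one has $k|E-E_c|^{2r_c}\geq(T/k)^{2\delta}$. If
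$(T/k)^\delta\geq\Lambda$, then $Y^0_{\chi_1}\leq\Rr\leq{\cal Z}T^{-2}$, which
suffices. Let $T/k<\Lambda^{1/\delta}$. The energies not counted in $\Rr$ lie
in the windows. Using the shells which meet $\{|\epsilon|>\epsilon_1\}$ and
(\ref{eq-h}), one finds
$$
Y^0_{\chi_1}\;\leq\;\Rr+\Ee+C\sum_{E_c}\int_{|\epsilon|\geq\epsilon_1/2}
(1+T\epsilon^{2r_c})\,e^{-ck\epsilon^{2r_c}}\,d\epsilon\;.
$$
Here $\Ee\leq{\cal Z}T^{-\alpha}e^{-\sqrt\Lambda/2}\leq C{\cal Z}k^{-\alpha}k/T$.
The integrals are at most $Ck^{-\alpha}\frac Tk\exp(-c(T/k)^{2\delta})$, which
is also $\Oo(k^{-\alpha}k/T)$. \eop

At large distances one has the deterministic bound
\begin{equation}
\label{eq-ball}
\sum_{|n|\geq N}|\phi_t(n)|^2\leq C_pN^{-p}\qquad
\mbox{for }N\geq C(1+|t|)\mbox{ and all }p\;.
\end{equation}
It follows from $\|e^{\pm X}e^{-\imath Ht}e^{\mp X}\|\leq e^{C|t|}$ and the
rapid decay of the Fourier transform of $\chi$.

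\subsection{Removal of the time average}

\noindent{\bf Proof} of Theorem~\ref{theo-main}: Fix a configuration for which
$n_k/k\to\langle L_\pm\rangle$ as $k\to\pm\infty$, and for which
Lemma~\ref{lem-abel} and Lemma~\ref{lem-tight} hold, the latter for all
rational $\delta$. For $f\in C_c^\infty(0,\infty)$ put
$$
F_T(\tau)\;=\;T^\alpha\,\langle\phi_{T\tau}|f(|X|/T)|\phi_{T\tau}\rangle\;,
\qquad\tau\geq0\;.
$$
The commutator $[H,f(|X|/T)]$ has norm $\Oo(1/T)$ and is supported at distance
at least $cT$ from the origin. By Lemma~\ref{lem-tight},
$|F_T(\tau)|+|F_T'(\tau)|\leq C'_\omega(1+\tau)$ for all large $T$. Next,
write $f(|X|/T)=\int f'(x)1_{\{|X|\geq xT\}}dx$ and apply Lemma~\ref{lem-abel}
with $\eta=\sigma/(2T)$. For every $\sigma>0$,
\begin{equation}
\label{eq-laplace}
\lim_{T\to\infty}\int_0^\infty\sigma e^{-\sigma\tau}F_T(\tau)\,d\tau\;=\;
\Bigl(\frac\sigma2\Bigr)^\alpha\int_0^\infty f'(x)\,\Yy(\sigma x)\,dx\;.
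\end{equation}
The family $(F_T)$ is relatively compact for locally uniform convergence. By
(\ref{eq-laplace}), all its limit points have the same Laplace transform. Hence
$F_T$ converges. Since $F_t(1)=\int f\,d\nu_t$, the measures $\nu_t$ converge
vaguely to a measure $\nu$. By rescaling,
$F_T(\tau)\to\tau^{-\alpha}\int f(\tau x)\,\nu(dx)$.

Lemma~\ref{lem-tight} gives $\nu_t([x,\infty))\leq C(1+C_\omega)x^{-\alpha-\delta}$
for $0<x\leq1\leq t$. Choose $\delta<q-\alpha$ and use (\ref{eq-ball}) for large
$x$. It follows that $\nu$ has bounded support and that
$$
t^{\alpha-q}M_q(t)=\int x^q\,d\nu_t\;\to\;\int x^q\,d\nu\;,
$$
with an integrable majorant in $\omega$. Finally, (\ref{eq-laplace}) with
$\sigma=1$ says that the image of $e^{-\tau}\tau^{-\alpha}d\tau\,\nu(dx)$ under
$(\tau,x)\mapsto\tau x$ is the measure $-2^{-\alpha}d\Yy$. Integrating the $q$th
power gives
$$
\Gamma(q+1-\alpha)\int x^q\,d\nu\;=\;
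2^{-\alpha}\int_0^\infty qx^{q-1}\,\Yy(x)\,dx\;,
$$
which is (\ref{eq-limit}). If $\nu\neq0$, then $C_q\to\infty$ as
$q\downarrow\alpha$, by Section~\ref{sec-limit}. As $\nu$ has bounded support,
$\liminf_tM_\alpha(t)\geq\int x^\alpha d\nu=\infty$. \eop

\noindent{\bf Proof} of Corollary~\ref{coro-lower}: Choose $\chi$ equal to $1$
at the critical energies and vanishing near the parabolic ones. For
$f\in C_c^\infty(0,\infty)$ with $f(x)^2\leq x^q$, one has
$\|[f(|X|/t),\chi(H)]\|=\Oo(1/t)$. Hence
$\|f(|X|/t)e^{-\imath Ht}\psi\|\geq\|f(|X|/t)\phi_t\|-\Oo(1/t)$. The inferior
limit is therefore at least $\int f^2d\nu$. Take the supremum over $f$. \eop

\section{Upper bound uniform in time}

Bad energies are eliminated by using the independence of distant parts of the
chain, as is usual in localization proofs ({\sl e.g.} \cite{BDF}). To avoid
logarithmic losses, these energies are weighed with the spectral measure rather
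than counted.

Fix a critical energy of order $r$ and a small $\epsilon_*>0$. Let
$I=\{E:\epsilon_*/2<|E-E_c|\leq\epsilon_*\}$ and
$\ell=\lceil\epsilon_*^{-2r}\rceil$, so that $s\asymp1/\ell$ within distance
$3/\ell$ of $I$. Let $j$ be a large integer, $k=j\ell$ and
$L=\lceil\sqrt j\,\rceil\ell$. Let $B_j$ be the set of sites
$[n_k,n_{k+\ell})$. Denote by $S$ the set of those $E\in I$ for which
\begin{itemize}
\item[(a)] $\|T^E(k+L,k)y\|+\|T^E(k-L,k)y\|\geq\exp(j^{1/3})\|y\|$ for all $y$;
\item[(b)] $\|T^z(k'+l,k')\|\leq\exp(j^{1/4})$ for
$z\in\{E,E+\imath/\ell\}$, $k'\in\{k,k\pm L\}$ and $|l|\leq2\ell$.
\end{itemize}
All constants below are independent of $\epsilon_*$ and $j$.

\subsection{Good energies}

\begin{lemma}
\label{lem-good}
$\|1_{B_j}1_S(H)\|^2\leq C\exp(-j^{1/3})$.
\end{lemma}

\pf Let ${\cal M}_l$ be the $2\times2$ matrix of spectral measures of the
vectors $t(n_l)|n_l\rangle$ and $|n_l-1\rangle$, and let $m_l$ be its trace.
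The three-term recursion gives
$d{\cal M}_l=T^E(l,k)\,d{\cal M}_k\,T^E(l,k)^*$. Put
$B'=[n_{k-\ell},n_{k+2\ell})$. Let $I'$ be an interval of length $2/\ell$
which meets $S$. Using (b) and then (a),
$$
\|1_{B'}1_{S\cap I'}(H)\|_{\rm HS}^2\;\leq\;C\ell\,e^{2j^{1/4}}m_k(S\cap I')
\;\leq\;C\ell\,e^{2j^{1/4}-2j^{1/3}}\,(m_{k-L}+m_{k+L})(I')\;.
$$
Apply (\ref{eq-mu}) and (\ref{eq-det}) to the shifted configurations, at
$z=E+\imath/\ell$ with $E\in S\cap I'$ and with $m=\ell$. By (b), this gives
$m_{k\pm L}(I')\leq C\ell^{-1}\exp(2j^{1/4})$. The squared norm is thus at most
$C\exp(-j^{1/3})$.

The intervals are combined by a Plancherel argument of the type used in
\cite{Gal}. For $I_E=[E-1/\ell,E+1/\ell]$ one has
$\int e^{-\imath Et}1_{I_E}(H)\,dE=2t^{-1}\sin(t/\ell)\,e^{-\imath Ht}$. If
$\phi=1_S(H)\phi$, then (\ref{eq-window}) gives
\begin{align*}
\|1_{B_j}\phi\|^2
&\leq C\ell\int_\RR\frac{\sin^2(t/\ell)}{t^2}\,
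\|1_{B'}e^{-\imath Ht}\phi\|^2\,dt
\;=\;C'\ell\int_\RR\|1_{B'}1_{S\cap I_E}(H)\phi\|^2\,dE\\
&\leq C\ell\,e^{-j^{1/3}}\int_\RR\|1_{I_E}(H)\phi\|^2\,dE
\;=\;2C\,e^{-j^{1/3}}\,\|\phi\|^2\;,
\end{align*}
as claimed. \eop

\subsection{Bad energies}

\begin{lemma}
\label{lem-bad}
$\EE\,\mu(I\setminus S)\leq C\epsilon_*\exp(-j^{1/4})$.
\end{lemma}

\pf Let $\eta=\ell^{-1}\exp(-j^{3/4})$ and let $I^\eta$ be the
$\eta$-neighborhood of $I$. For $E\in I^\eta$, let ${\cal B}(E)$ be the event
that $[E-\eta,E+\eta]$ meets $I\setminus S$. We first show that
\begin{equation}
\label{eq-badprob}
\PP({\cal B}(E))\;\leq\;C\exp(-j^{1/4})\;.
\end{equation}
Norms of transfer matrices are subharmonic in $z$. Averaging (\ref{eq-pos}) and
its mirror image over the disc of radius $3/\ell$ gives
\begin{equation}
\label{eq-disc}
\EE\sup_{|z-E|\leq2/\ell}\;\max_{|l|\leq n}\|T^z(k'+l,k')\|\;\leq\;
Ce^{Cn/\ell}\;.
\end{equation}
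With $n=2\ell$, Markov's inequality takes care of (b). For (a), consider the
independent matrices $A=T^E(k+L,k)$ and $B=T^E(k-L,k)$. Let $\sigma^2$ be the
smaller eigenvalue of $A^*A+B^*B$. The determinant of this matrix is at least
$\|AB^{-1}\|^2$, so
$$
\sigma^{-1}\;\leq\;(\|A\|+\|B\|)\,/\,\|AB^{-1}\|\;.
$$
One has $\|AB^{-1}\|\geq\|B\|\,\|Ay\|$ for a unit vector $y$ depending only on
$B$. Likewise $\|AB^{-1}\|=\|BA^{-1}\|\geq\|A\|\,\|By'\|$ with $y'$ depending
only on $A$. Hence $\EE\,\sigma^{-1}\leq Ce^{-c\sqrt j}$ by (\ref{eq-neg}) and
its mirror image. By (\ref{eq-disc}) and Cauchy's estimate, the oscillation of
$A$ and $B$ on $[E-\eta,E+\eta]$ has expectation at most
$C\eta\ell e^{C\sqrt j}$. So, outside an event of probability
$Ce^{-c\sqrt j}$, one has $\sigma\geq\exp(j^{1/3})+2$ and both oscillations are
at most $1$. Then (a) holds on the whole interval. This proves
(\ref{eq-badprob}).

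Write $G(E)=\langle\psi|G^{E+\imath\eta}|\psi\rangle$. The Poisson kernel gives
$$
\mu(I\setminus S)\;\leq\;\int_{I^\eta}1_{{\cal B}(E)}\;\im G(E)\,dE\;.
$$
Let $G^\sharp$ be obtained from $G$ by resampling all $\omega_l$ with
$l\geq n=\lfloor k/2\rfloor$. It has the law of $G$ and is independent of
${\cal B}(E)$. By (\ref{eq-P}) and the remark following it,
$|G-G^\sharp|\leq Cu_0u_0^\sharp|\rho-\rho^\sharp|$. The two configurations have
the same $\hat\rho_n$. Lemma~\ref{lem-decay} therefore gives
$\EE|G-G^\sharp|\leq C\exp(Cj^{3/4}-cj)$. Finally, by the semigroup property of
the Poisson kernel and (\ref{eq-muc}),
$$
\int_{I^\eta}\im G(E)\,dE\;\leq\;
C\epsilon_*\,\im\langle\psi|G^{E_c+\imath(\epsilon_*+\eta)}|\psi\rangle
\;\leq\;C\epsilon_*\;,
$$
and the same holds for $G^\sharp$. Replace $G$ by $G^\sharp$ and use
(\ref{eq-badprob}). \eop

\noindent{\bf Proof} of Theorem~\ref{theo-tail}: By (\ref{eq-muc}),
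$\mu(I)\leq C\epsilon_*$. Splitting $I$ into $S$ and $I\setminus S$,
Lemmas~\ref{lem-good} and \ref{lem-bad} give
$$
\EE\sup_t\|1_{B_j}1_I(H)\phi_t\|^2\;\leq\;C\epsilon_*\exp(-j^{1/4})\;.
$$
For bounded $j$ this is trivial, and it also holds for the blocks on the left.
Summing over the blocks, one obtains for every $k\geq0$
$$
\EE\sup_t\|\Pi_k1_I(H)\phi_t\|^2\;\leq\;
C\epsilon_*\,(1+k\epsilon_*^{2r})^{-2}\;.
$$
Now let $\epsilon_*$ run through a dyadic sequence, and note that
$\mu(\{E_c\})=0$. Minkowski's inequality gives
$$
\Bigl(\EE\sup_t\|\Pi_k\phi_t\|^2\Bigr)^{1/2}\;\leq\;
C\sum_{\epsilon_*}\frac{\epsilon_*^{1/2}}{1+k\epsilon_*^{2r}}\;\leq\;
C\,k^{-\alpha/2}\;.
$$
This is (\ref{eq-tail}). The bounds on the moments follow by summation over
dyadic $N$, using (\ref{eq-ball}) when $q=\alpha$. \eop

\end{document}
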